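\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title[Sharp threshold for a drift-diffusion equation]{The sharp threshold for global regularity in a supercritical drift-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a drift-diffusion equation of Keller-Segel type on the $d$-dimensional torus, with diffusion of order $\alpha\in(0,2]$, chemosensitivity $\chi$ and a logistic term of strength $r$. Burczak and Granero-Belinch\'on showed for $d=1,2$ that smooth solutions are global when $\alpha>d(1-r/\chi)$. We prove that, in every dimension, all smooth solutions are global \emph{if and only if} $\alpha\geq d(1-r/\chi)$. At and above this threshold, solutions obey a bound that is uniform in time and independent of the data. Below it, the data that lead to a self-similar blow-up are dense among the nonnegative functions of $L^m$, for every $m<d/\alpha$. Global weak solutions exist for all values of the parameters and all nonnegative integrable data.
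\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Equations of the form
\begin{equation}\label{eqDD}
\pat u=-\Lambda^\alpha u+\chi\nabla\cdot(uB(u))+f(u),\qquad \Lambda=\sqrt{-\Delta},
\end{equation}
describe a density that diffuses, reacts, and is carried by a velocity of its own making. The first question about them is how large $\alpha$ must be to rule out singularities.

For the fractional Burgers equation, where $d=1$, $\chi B(u)=-u/2$ and $f=0$, the answer is $\alpha\geq1$ (see Kiselev, Nazarov \& Shterenberg \cite{KNS}). This is the exponent at which the maximum principle controls a scale invariant norm. For the parabolic-elliptic Keller-Segel equation, where $B=\nabla\Delta^{-1}$ and $f=0$, the conserved quantity is the mass, and singularities form for $\alpha<d$ (see Bournaveas \& Calvez \cite{BC} and Biler \& Karch \cite{BK}).

A logistic reaction changes this picture. Its quadratic part scales exactly like the drift, so the threshold depends on the coefficients of the equation. In this paper we determine that threshold.

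\subsection{Considered problem}
Let $d\geq1$, $0<\alpha\leq2$ and $\chi,r,\beta>0$. These assumptions are in force throughout. We study nonnegative solutions of
\begin{equation}\label{eq1}
\pat u=-\Lambda^\alpha u+\chi\nabla\cdot(uB(u))+ru(1-u),\qquad x\in\TT^d,
\end{equation}
where
\begin{equation}\label{eqB}
B(u)=\nabla\Delta^{-1}(u-Ku)
\end{equation}
and $K$ is either of the operators
\begin{equation}\label{eqK}
Ku=(1+\Lambda^\beta)^{-1}u,\qquad Ku=\frac1{(2\pi)^d}\int_{\TT^d}u\,dx.
\end{equation}
For $d=1$ these are the two drifts considered by Burczak \& Granero-Belinch\'on in \cite{BG1}. In particular, the first choice gives $B=\Lambda^{\beta-1}H(1+\Lambda^\beta)^{-1}$, with $H$ the Hilbert transform. With $\beta=2$ it gives the Keller-Segel drift $B(u)=-\nabla(1-\Delta)^{-1}u$.

\subsection{Outline of results}
The main theorem of \cite{BG1} states that for $d=1$ the smooth solutions of \eqref{eq1} are global if $\alpha>1-r/\chi$. We show that in any dimension
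\begin{equation}\label{threshold}
\alpha\geq d\left(1-\frac r\chi\right)
\end{equation}
is necessary and sufficient for global regularity. Sufficiency, including the case of equality, is Theorem \ref{th:global}. Necessity is Theorem \ref{th:blowup}, which also gives the rate and the profile of the singularity. In Theorem \ref{th:weak} we remove all restrictions on $\alpha$ and $r/\chi$ from the existence theorem for weak solutions in \cite{BG1}.

Here is the heuristic reason for \eqref{threshold}. Let $r<\chi$ and $p=\chi/(\chi-r)$, and neglect the diffusion and the lower order terms. Along particle paths, $\chi u$ then grows like $p/(T-t)$, and volumes shrink like $(T-t)^p$. If the initial maximum is flat to order $2k$, the particles that take part in the singularity start within a distance $(T-t)^{1/(2k)}$ of it. So the peak has width
\[
(T-t)^\gamma,\qquad \gamma=\frac pd+\frac1{2k},
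\]
and the relative size of the diffusion is $(T-t)^{1-\alpha\gamma}$. This tends to zero for some $k$ exactly when \eqref{threshold} fails.

\subsection{Plan of the paper}
Section \ref{sec:2} describes earlier work and Section \ref{sec:3} contains the statements. Section \ref{sec:4} collects the local theory and the basic estimates. Theorems \ref{th:weak}, \ref{th:global} and \ref{th:blowup} are proved in Sections \ref{sec:5}, \ref{sec:6} and \ref{sec:7}. The appendices contain two inequalities for $\Lambda^\alpha$ and the construction of the blow-up profile.

\subsection{Notation}
We set $\TT^d=\RR^d/(2\pi\ZZ)^d$ and $\hat u(\xi)=\int_{\TT^d}ue^{-i\xi\cdot x}dx$. The periodic heat kernel is $\cJ_t$, and $T_{max}$ is the lifespan of a solution. The ball of radius $R$ about the origin is $B_R$, and $\jp y=(1+|y|^2)^{1/2}$. We write $\nabla^jf$ for the full tensor of derivatives of order $j$, measured in the Euclidean norm. Constants $c,C>0$ may depend on $d,\alpha,\beta,\chi,r$ and on exponents that have been fixed.

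\subsection{Functional spaces}
We abbreviate $\|\cdot\|_{L^n}$ to $\|\cdot\|_n$. The spaces $W^{j,n}$ are the usual Sobolev spaces, and $\|f\|_{H^s}^2=\|f\|_2^2+\|\Lambda^sf\|_2^2$. Throughout, $\ell>d/2+2$ is an integer. For $d=1$ one may take $\ell=3$, as in \cite{BG1}.

\section{Prior results for drift-diffusion equations with a logistic term}\label{sec:2}
We begin with fractional diffusion. Burczak \& Granero-Belinch\'on proved global regularity under the strict inequality $\alpha>d(1-r/\chi)$, for $d=1$ in \cite{BG1} and for $d=2$ in \cite{BG2}. Their starting point, which is also ours in Section \ref{sec:6}, is that the logistic term controls the $L^{\chi/(\chi-r)}$ norm. In \cite{BG3} they obtained, for $\beta=2$ and in the same range, bounds that are uniform in time and asymptotically independent of the data. Weak solutions with $L^2$ data are constructed in \cite{BG1,BG2} for all $\alpha$ if $r\geq\chi/2$, and under a lower bound on $\alpha$ otherwise. For related boundedness results on $\RR^d$ with $1<\alpha<2$, see Zhang, Liu \& Zhou \cite{ZLZ} and Song, Li \& Qu \cite{SLQ}. For $\alpha<2$ and $r>0$, we know of no earlier result on the case of equality in \eqref{threshold}, and of no earlier proof of blow-up.

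More is known for $\alpha=2$, where \eqref{threshold} reads $r\geq\frac{d-2}d\chi$. In bounded domains, Tello \& Winkler \cite{TW} proved boundedness under the strict inequality, and constructed weak solutions for every $r>0$. The borderline case was treated by Kang \& Stevens \cite{KS}, Wang \& Xiang \cite{WX} and Hu \& Tao \cite{HT}. For generalized solutions with $L^1$ data we refer to Winkler \cite{W2}. In the other direction, Fuest \cite{F} found blow-up in balls for $d\geq5$ and $r<\frac{d-4}d\chi$. With no diffusion at all, Winkler \cite{W1} showed that one-dimensional solutions can blow up if $r<\chi$.

The work closest to our Theorem \ref{th:blowup} is that of Liu, Wang \& Zhou \cite{LWZ}. For $\alpha=2$, $B=\nabla\Delta^{-1}$ and a purely quadratic damping, they construct radial solutions on $\RR^3$ that blow up, in the whole range $r<\chi/3$. They also point out that their method extends to $\RR^d$, $d\geq3$. The idea of perturbing a flat self-similar solution of the inviscid equation is taken from their paper, and for $d=3$ our profile is theirs up to a dilation. Flat profiles play a similar role in the work of Oh \& Pasqualotto \cite{OP} on the fractional Burgers equation. The stability analysis in \cite{LWZ} relies on radial symmetry and singular weights, and nonradial solutions and bounded domains are mentioned there as expected extensions. On $\TT^d$, $d\geq 2$, radial symmetry is not available, and we argue differently.

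Our general scheme is that of Merle, Rapha\"el, Rodnianski \& Szeftel \cite{MRRS}: the linearized flow is a contraction up to a compact error, and finitely many unstable directions are removed with Brouwer's theorem. It was carried out on a torus, for compressible fluids, by Cao-Labora, G\'omez-Serrano, Shi \& Staffilani \cite{CGSS}.

\section{Statement of results}\label{sec:3}
Weak solutions are understood as in \cite{BG1}.

\begin{defi}\label{def:weak}
A function $u\geq0$ that belongs to $L^2(0,T;L^2)$ for all $T<\infty$ is a global weak solution of \eqref{eq1} with datum $u_0$ if
\[
\int_0^\infty\!\!\int_{\TT^d}u(-\pat\varphi+\Lambda^\alpha\varphi)+\chi uB(u)\cdot\nabla\varphi-ru(1-u)\varphi\,dxdt=\int_{\TT^d}u_0\varphi(0)\,dx
\]
for every $\varphi\in C_c^\infty(\TT^d\times[0,\infty))$.
\end{defi}

Such solutions always exist.

\begin{teo}\label{th:weak}
For every $0\leq u_0\in L^1(\TT^d)$, equation \eqref{eq1} has a global weak solution such that, for all $T<\infty$,
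\[
u\in L^\infty(0,\infty;L^1),\qquad \log(1+u)\in L^2(0,T;H^{\alpha/2}).
\]
If $u_0\in L^n$, where $1<n<\infty$ and $\chi(n-1)\leq rn$, then also $u\in L^\infty(0,T;L^n)$ and $u^{n/2}\in L^2(0,T;H^{\alpha/2})$.
\end{teo}

The next two theorems concern classical solutions, whose local existence is recalled in Lemma \ref{lem:local}.

\begin{teo}\label{th:global}
Assume that $\alpha\geq d(1-r/\chi)$. For every $0\leq u_0\in H^\ell(\TT^d)$, equation \eqref{eq1} has a unique global solution $u\in C([0,\infty);H^\ell)$. For every $\tau>0$ there is a constant $C(\tau)$, independent of $u_0$, such that
\[
\sup_{t\geq\tau}\|u(t)\|_\infty\leq C(\tau).
\]
\end{teo}

For $r<\chi$ and an integer $k\geq1$ we put
\begin{equation}\label{pgamma}
p=\frac\chi{\chi-r},\qquad\gamma=\frac pd+\frac1{2k},
\end{equation}
and we define a radial function $Q$ on $\RR^d$ parametrically by
\begin{equation}\label{defQ}
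Q(y)=\frac p{1+a^{2k}},\qquad |y|^d=d\int_0^a(1+z^{2k})^pz^{d-1}dz,\qquad a\geq0.
\end{equation}

\begin{teo}\label{th:blowup}
Assume that $\alpha<d(1-r/\chi)$, and let $k$ be any positive integer for which $\alpha\gamma<1$. Let $0\leq\psi\in C^\infty(\TT^d)$, $1\leq m<d/\alpha$ and $\epsilon>0$. Then there is $u_0\in C^\infty(\TT^d)$ with
\[
u_0\geq\psi,\qquad\|u_0-\psi\|_m<\epsilon,
\]
whose solution blows up at a time $T=T_{max}<\epsilon$. Moreover, there are $c,C,\delta>0$ and a curve $x_*(t)$ such that, for $0\leq t<T$,
\begin{equation}\label{asymp}
\sup_{x\in[-\pi,\pi]^d}\left|\chi(T-t)\,u(x_*(t)+x,t)-Q\left(\frac{cx}{(T-t)^\gamma}\right)\right|\leq C(T-t)^\delta.
\end{equation}
In particular, $(T-t)\|u(t)\|_\infty\to(\chi-r)^{-1}$ as $t\to T$.
\end{teo}

\begin{corol}
All solutions of \eqref{eq1} with smooth nonnegative data are global if and only if $\alpha\geq d(1-r/\chi)$. In particular, for the one-dimensional problem of \cite{BG1}, the exact condition is $\alpha\geq1-r/\chi$, for both drifts and all $\beta>0$.
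\end{corol}

\begin{remark}
Theorem \ref{th:blowup} is false for $m>d/\alpha$. In that case Lemma \ref{lem:moser} below bounds $T_{max}$ from below in terms of $\|u_0\|_m$.
\end{remark}

\begin{remark}
The data in Theorem \ref{th:blowup} are selected by a finite-dimensional fixed point argument. We do not claim that the blow-up persists under small smooth perturbations.
\end{remark}

The proof of Theorem \ref{th:global} uses the dissipation in the $L^p$ estimate, which gives a space-time bound in $L^{p+1}$. This is just enough to close an estimate for $\|u\|_{p+1}$, even when equality holds in \eqref{threshold}. For Theorem \ref{th:blowup} we work in an unweighted space $W^{N,q}$ on an expanding torus. There the diffusion of the perturbation has a good sign and can be discarded. The problem on the torus is compared with a linear problem on $\RR^d$ by compactness, over time steps of fixed length.

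\section{Preliminary results}\label{sec:4}
\subsection{Elliptic estimates}
For $\beta>2$ there is no maximum principle for $1+\Lambda^\beta$. The following substitute holds for all $\beta>0$.

\begin{lem}\label{lem:K}
We have $Ku=G*u$, where $G$ is bounded from below and $G\in L^{q/(q-1)}(\TT^d)$ for every $q>\max\{1,d/\beta\}$. In particular, for $u\geq0$,
\begin{equation}\label{divB}
\nabla\cdot B(u)=u-Ku\leq u+C\|u\|_1.
\end{equation}
\end{lem}

\begin{proof}
For the second operator in \eqref{eqK}, $G$ is constant. For the first one, fix an integer $J\geq1$ with $(J+1)\beta>d$ and let
\[
a(t)=\sum_{j=1}^J\frac{(-1)^{j-1}t^{j\beta/2-1}}{\Gamma(j\beta/2)},\qquad G_0=\int_0^{t_0}a(t)\cJ_t\,dt,
\]
where $t_0$ is so small that $a>0$ on $(0,t_0]$. Then $G_0\geq0$. Since $\|\cJ_t\|_{q/(q-1)}\leq Ct^{-d/(2q)}$ for $t\leq t_0$, we have $G_0\in L^{q/(q-1)}$ when $d/q<\beta$. As $|\xi|\to\infty$,
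\[
\hat G_0(\xi)=\sum_{j=1}^J(-1)^{j-1}|\xi|^{-j\beta}+O(e^{-t_0|\xi|^2/2})=\frac1{1+|\xi|^\beta}+O(|\xi|^{-(J+1)\beta}).
\]
So $G-G_0$ has summable Fourier coefficients and is bounded.
\end{proof}

\subsection{Local existence}
To cover the approximate problems of Section \ref{sec:5} as well, we consider, for $\epsilon\geq0$,
\begin{equation}\label{eqapprox}
\pat u=-\Lambda^\alpha u+\chi\nabla\cdot(uB(u))+f_\epsilon(u),\qquad f_\epsilon(u)=ru(1-u)-\epsilon u^3.
\end{equation}

\begin{lem}\label{lem:local}
For $0\leq u_0\in H^\ell$, equation \eqref{eqapprox} has a unique maximal solution $u\in C([0,T_{max});H^\ell)$, and $u\geq0$. If $T_{max}<\infty$, then $\|u(t)\|_\infty$ is unbounded as $t\to T_{max}$. If $u_0$ is smooth, so is $u$. If smooth nonnegative data converge to $u_0$ in $C^\infty$ and $T<T_{max}(u_0)$, then their solutions eventually exist on $[0,T]$ and converge to $u$ in $C([0,T];H^j)$ for every $j$.
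\end{lem}

\begin{proof}
This is the classical energy method, see \cite[Chapter 3]{MB} and, for $d\leq2$, \cite{BG1,BG2}. We recall the estimates involved. The operator $\nabla B$ has order zero. So the Moser product inequalities and the logarithmic bound for singular integrals give, for integers $j\geq\ell$,
\begin{gather*}
\frac d{dt}\|u\|_{H^j}\leq C\left(1+\|u\|_\infty^2+\|\nabla B(u)\|_\infty\right)\|u\|_{H^j},\\
\|\nabla B(u)\|_\infty\leq C(1+\|u\|_\infty)\log(e+\|u\|_{H^\ell}).
\end{gather*}
These yield existence, the continuation criterion and the persistence of smoothness. The difference of two solutions satisfies a linear Gronwall inequality in $L^2$, with a constant controlled by their $H^\ell$ norms. This gives uniqueness and, by interpolation, continuous dependence. Finally, at a spatial minimum we have $\pat u\geq bu$ with a locally bounded coefficient $b$, so $u\geq0$.
\end{proof}

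\subsection{Auxiliary energy estimates}
In this subsection $u$ is a solution given by Lemma \ref{lem:local}. Let $\Phi\in C^1([0,\infty))$ be convex with $\Phi(0)=0$, so that $z\Phi'(z)-\Phi(z)\geq0$. An integration by parts gives
\[
\int\Phi'(u)\nabla\cdot(uB(u))\,dx=\int(u\Phi'(u)-\Phi(u))\nabla\cdot B(u)\,dx.
\]
Hence, by \eqref{divB},
\begin{multline}\label{renorm}
\frac d{dt}\int\Phi(u)+\int\Phi'(u)\Lambda^\alpha u\\
\leq\chi\int(u\Phi'(u)-\Phi(u))(u+C\|u\|_1)+\int\Phi'(u)f_\epsilon(u).
\end{multline}
The choice $\Phi(z)=z$ and Jensen's inequality give $\frac d{dt}\|u\|_1\leq r\|u\|_1(1-(2\pi)^{-d}\|u\|_1)$. Therefore
\begin{equation}\label{mass}
\|u(t)\|_1\leq\max\{\|u_0\|_1,(2\pi)^d\},\qquad\|u(t)\|_1\leq\frac{(2\pi)^d}{1-e^{-rt}}.
\end{equation}
The choice $\Phi(z)=z^n$, $n>1$, and Lemma \ref{lem:SV} give, with $C$ independent of $n$,
\begin{multline}\label{Ln}
\frac d{dt}\int u^n+\frac{4(n-1)}n\|u^{n/2}\|_{H^{\alpha/2}}^2\\
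\leq(\chi(n-1)-rn)\int u^{n+1}+Cn(1+\|u\|_1)\int u^n.
\end{multline}

\begin{lem}\label{lem:moser}
Fix $n_0>\max\{1,d/\alpha\}$ and let $\mu=(1-\frac d{\alpha n_0})^{-1}$.
\begin{enumerate}
\item For all $n\geq n_0$, with $c,C$ independent of $n$,
\[
\frac d{dt}\int u^n+c\|u^{n/2}\|_{H^{\alpha/2}}^2\leq Cn^\mu(1+\|u\|_{n_0})^\mu\int u^n.
\]
\item If $\|u\|_{n_0}\leq A$ on $[t-\tau,t]\subset[0,T_{max})$, then $\|u(t)\|_\infty\leq C(A,\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Part (1).} Let $z=u^{n/2}$ and $\theta=d/(\alpha n_0)$. By H\"older's inequality and Lemma \ref{lem:GN}, the right-hand side of \eqref{Ln} is at most
\[
Cn(1+\|u\|_{n_0})\|z\|_2^{2(1-\theta)}\|z\|_{H^{\alpha/2}}^{2\theta}.
\]
Young's inequality gives the claim.

\textbf{Part (2).} We use Moser's iteration. Let
\[
\sigma=1+\frac\alpha d,\quad n_j=n_0\sigma^j,\quad t_j=t-\frac\tau2(1+2^{-j}),\quad I_j=\int_{t_j}^t\!\int u^{n_j}.
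\]
At some time in $(t_j,t_{j+1})$ we have $\int u^{n_j}\leq2^{j+2}I_j/\tau$. Integrating (1) from that time, we get, with $C=C(A,\tau)$,
\[
\sup_{[t_{j+1},t]}\int u^{n_j}+\int_{t_{j+1}}^t\|u^{n_j/2}\|_{H^{\alpha/2}}^2\leq C^{j+1}I_j.
\]
Lemma \ref{lem:GN} with $n=1+d/\alpha$ reads $\|z\|_{2\sigma}^{2\sigma}\leq C\|z\|_2^{2(\sigma-1)}\|z\|_{H^{\alpha/2}}^2$. Thus $I_{j+1}\leq(C^{j+1}I_j)^\sigma$. Since $\sum_j(j+1)/n_j<\infty$, the numbers $I_j^{1/n_j}$ are bounded by a constant $C(A,\tau)$. Letting $j\to\infty$, we bound $u$ on $\TT^d\times[t-\tau/2,t]$.
\end{proof}

\section{Proof of Theorem \ref{th:weak}}\label{sec:5}
\subsection{Approximate problems}
For $0<\epsilon<1$, let $u_\epsilon$ solve \eqref{eqapprox} with datum $\cJ_\epsilon*u_0$. By \eqref{divB} and \eqref{mass}, at a spatial maximum we have
\[
\pat u_\epsilon\leq\chi u_\epsilon^2+Cu_\epsilon-\epsilon u_\epsilon^3.
\]
So $u_\epsilon$ is bounded, and it is global by Lemma \ref{lem:local}. We fix $T<\infty$. In this section constants may depend on $T$ and $\|u_0\|_1$, but not on $\epsilon$ or on the parameter $M$ below.

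\subsection{Uniform estimates}
Let $\theta=\min\{1,r/(2\chi)\}$ and, for $M\geq1$,
\[
\Phi_M(z)=\int_0^z\left(\frac\sigma{M+\sigma}\right)^\theta d\sigma.
\]
We have $z\Phi_M''\leq\theta\Phi_M'$. Integrating, we get $z\Phi_M'-\Phi_M\leq\theta\Phi_M\leq\theta z\Phi_M'$. Hence \eqref{renorm} implies
\[
\frac d{dt}\int\Phi_M(u_\epsilon)+\int\Phi_M'(u_\epsilon)\Lambda^\alpha u_\epsilon+\int\Phi_M'(u_\epsilon)\left(\frac r2u_\epsilon^2+\epsilon u_\epsilon^3\right)\leq C\int\Phi_M(u_\epsilon).
\]
The second term is nonnegative by Lemma \ref{lem:SV}. Moreover, $\Phi_M'\geq1/2$ on $[M,\infty)$, and $\int\Phi_M(\cJ_\epsilon*u_0)\leq\int\Phi_M(u_0)$ by Jensen's inequality. So Gronwall's lemma gives
\begin{equation}\label{equi}
\int_0^T\!\!\int_{\{u_\epsilon\geq M\}}(u_\epsilon^2+\epsilon u_\epsilon^3)\leq C\int\Phi_M(u_0).
\end{equation}
The right-hand side tends to zero as $M\to\infty$, by dominated convergence. Thus the functions $u_\epsilon^2$ are uniformly integrable on $\TT^d\times(0,T)$, and $\epsilon u_\epsilon^3\to0$ in $L^1(\TT^d\times(0,T))$.

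Next we take $M=1$. Since $\Phi_1''(z)\geq\theta(1+z)^{-2}$, Lemma \ref{lem:SV} gives
\begin{equation}\label{logbound}
\int_0^T\|\log(1+u_\epsilon)\|_{H^{\alpha/2}}^2dt\leq C.
\end{equation}

\subsection{Convergence}
For $a,b\geq0$ we have $|a-b|\leq(1+a+b)|\log(1+a)-\log(1+b)|$. Together with \eqref{equi} and \eqref{logbound}, this implies
\[
\int_0^T\|u_\epsilon(\cdot+h)-u_\epsilon\|_1dt\leq C|h|^{\alpha/2}.
\]
Hence $\cJ_\eta*u_\epsilon$ is within $C\eta^{\alpha/4}$ of $u_\epsilon$ in $L^1(\TT^d\times(0,T))$. The functions $u_\epsilon B(u_\epsilon)$ and $f_\epsilon(u_\epsilon)$ are bounded in this space. So, for fixed $\eta>0$, the equation shows that $\cJ_\eta*u_\epsilon$ is bounded in $W^{1,1}(\TT^d\times(0,T))$. It follows that $\{u_\epsilon\}$ is precompact in $L^1(\TT^d\times(0,T))$.

By Vitali's theorem and a diagonal argument, a sequence $u_\epsilon$ with $\epsilon\to0$ converges in $L^2(\TT^d\times(0,T))$ for every $T$. As $B$ is bounded on $L^2$, the limit satisfies Definition \ref{def:weak}. The stated bounds follow from \eqref{mass}, \eqref{logbound} and \eqref{Ln} by lower semicontinuity. \qed

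\section{Proof of Theorem \ref{th:global}}\label{sec:6}
If $r<\chi$, let $m=\chi/(\chi-r)$. Otherwise take any $m>\max\{1,d/\alpha\}$. In both cases
\[
m>1,\qquad m\geq d/\alpha,\qquad\chi(m-1)\leq rm.
\]
We may assume $u_0\not\equiv0$, so that $u(t)\not\equiv0$ for all $t$. Fix $\tau$ with $0<4\tau<T_{max}$. In this section all times are less than $T_{max}$, and constants may depend on $\tau$ but not on $u_0$. We write
\[
Y(t)=\int u^m,\qquad Z(t)=\int u^{m+1}.
\]

\subsection{A space-time bound}
By \eqref{mass}, $\|u(t)\|_1\leq C$ for $t\geq\tau$. We apply Lemma \ref{lem:GN} with $n=m+1$ to $z=u^{m/2}$. Its exponent satisfies $\theta\leq m/(m+1)$, because $m\geq d/\alpha$. Hence
\[
Z\leq CY^{1/m}\|u^{m/2}\|_{H^{\alpha/2}}^2,
\]
and \eqref{Ln} with $n=m$ gives
\begin{equation}\label{YZ}
Y'+cY^{-1/m}Z\leq CY,\qquad t\geq\tau.
\end{equation}
By H\"older's inequality, $Y\leq\|u\|_1^{1/m}Z^{(m-1)/m}$. So \eqref{YZ} implies
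\[
Y'\leq CY-cY^{1+\frac1{m(m-1)}}.
\]
This Bernoulli inequality gives $Y(t)\leq C$ for $t\geq2\tau$, whatever the value of $Y(\tau)$. Returning to \eqref{YZ}, we find $Y'+cZ\leq C$ for $t\geq2\tau$, and therefore
\begin{equation}\label{intZ}
\int_{t-\tau}^tZ\,dt'\leq C,\qquad t\geq3\tau.
\end{equation}

\subsection{Passing to a subcritical norm}
We apply Lemma \ref{lem:moser}(1) with $n=n_0=m+1$. Since $m\geq d/\alpha$, we have $\mu\leq m+1$. Thus $Z'\leq C(1+Z)Z$, that is,
\[
\frac d{dt}\log(1+Z)\leq CZ.
\]
Let $t\geq3\tau$. By \eqref{intZ}, there is $t'\in[t-\tau,t]$ with $Z(t')\leq C$. We integrate from $t'$ to $t$ and use \eqref{intZ} again, to obtain $Z(t)\leq C$.

Now Lemma \ref{lem:moser}(2) gives $\|u(t)\|_\infty\leq C$ for $4\tau\leq t<T_{max}$. By Lemma \ref{lem:local}, $T_{max}=\infty$. Hence $\tau>0$ is arbitrary, and the proof is complete. \qed

\section{Proof of Theorem \ref{th:blowup}}\label{sec:7}
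Let $p,\gamma$ be given by \eqref{pgamma}, with $\alpha\gamma<1$. We fix $N=4k$ and an even integer $q>\max\{2d/\alpha,d/\beta\}$. Then
\begin{equation}\label{param}
q>d,\qquad\frac dq<\alpha,\qquad\frac{\gamma d}q<\frac12,\qquad N\left(\gamma-\frac pd\right)=2.
\end{equation}
By Lemma \ref{lem:profile}, $Q$ is smooth and positive, its maximum is $Q(0)=p$, and there is a smooth radial field $W$ such that
\begin{gather}
Q+\gamma y\cdot\nabla Q=W\cdot\nabla Q+\frac{Q^2}p,\qquad\nabla\cdot W=Q,\qquad\nabla W\leq\frac pd\,\mathrm{Id},\label{profile}\\
|\nabla^jQ|\leq C_j\jp y^{-1/\gamma-j},\qquad|\nabla^jW|\leq C_j\jp y^{1-1/\gamma-j},\qquad j\geq0.\label{decay}
\end{gather}

\subsection{Spaces and operators on large tori}
For $1\leq L<\infty$, let $X_L$ be the space of functions in $W^{N,q}_{loc}(\RR^d)$ that are $2\pi L$-periodic in each variable, and let $\Omega_L=(-\pi L,\pi L)^d$. We put $\Omega_\infty=\RR^d$ and $X=X_\infty=W^{N,q}(\RR^d)$. Lebesgue norms are taken over $\Omega_L$, and the norm of $X_L$ is
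\[
\|f\|=\left(\|f\|_q^q+\|\nabla^Nf\|_q^q\right)^{1/q}.
\]
The same notation is used for vectors and matrices. \emph{All constants in this section are independent of $L$.} Since $q>d$, interpolation and Morrey's inequality give
\begin{equation}\label{sob}
\sum_{j\leq N}\|\nabla^jf\|_q+\sum_{j\leq N-1}\|\nabla^jf\|_\infty\leq C\|f\|,\qquad\|f_1f_2\|\leq C\|f_1\|\|f_2\|.
\end{equation}
The representation of $\Lambda^\alpha$ by second differences (or $\Lambda^2=-\Delta$) gives
\begin{equation}\label{Lam}
\|\Lambda^\alpha f\|_n\leq C(\|f\|_n+\|\nabla^2f\|_n),\qquad n=q,\infty.
\end{equation}

For $L<\infty$, let $K_L$ be the periodic convolution with $L^{-d}G(\cdot/L)$, and let $K_\infty=0$. By Lemma \ref{lem:K} and Young's inequality,
\begin{equation}\label{KL}
\begin{gathered}
\|K_Lf\|_q\leq C\|f\|_q,\\
\|K_Lf\|_\infty\leq CL^{-d/q}\|f\|_q,\qquad\|K_Lf\|_q\leq CL^{-d/q}\|f\|_{q/2}.
\end{gathered}
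\end{equation}
Let $b_L[f]$ be the curl-free field with
\[
\nabla\cdot b_L[f]=f-K_Lf,\qquad b_L[f](0)=0,
\]
which is periodic if $L<\infty$, and has its gradient in $L^q$ if $L=\infty$. It is unique by Liouville's theorem, and its gradient is $\nabla^2\Delta^{-1}(f-K_Lf)$. The Calder\'on-Zygmund inequality, whose constant is scale invariant, gives
\begin{equation}\label{CZ}
\|\nabla b_L[f]\|_q\leq C\|f\|_q,\qquad\|\nabla b_L[f]\|\leq C\|f\|.
\end{equation}
For any field $g$ with $g(0)=0$, Morrey's inequality gives
\begin{equation}\label{morrey}
|g(y)|\leq C|y|^{1-d/q}\|\nabla g\|_q,\qquad y\in\Omega_L.
\end{equation}

Fix a radially nonincreasing $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. Let $\zeta_L=\zeta(\cdot/L)$ and $\zeta_\infty=1$. We define $Q_L=\zeta_LQ$ and $W_L=\zeta_LW$ on $\Omega_L$, and extend them periodically. They satisfy \eqref{decay} on $\Omega_L$. The field $W$ is a positive multiple of $y$, so $\nabla\zeta_L\otimes W$ is symmetric and nonpositive. Hence $W_L$ is curl-free, and
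\begin{equation}\label{WL}
\nabla W_L\leq\frac pd\,\mathrm{Id},\qquad\nabla\cdot W_L=Q_L+\nabla\zeta_L\cdot W\geq-CL^{-1/\gamma}.
\end{equation}
Finally, if $g(0)=0$ and $R\geq0$, then
\begin{equation}\label{tail}
\sum_{j\leq N}\|\nabla^j(g\cdot\nabla Q_L)\|_{L^q(\Omega_L\setminus B_R)}\leq C\jp R^{-1/\gamma}\|\nabla g\|.
\end{equation}
Indeed, the terms in which $g$ is not differentiated are bounded pointwise by $C\jp y^{-d/q-1/\gamma}\|\nabla g\|_q$, by \eqref{morrey} and \eqref{decay}. For the other terms we use \eqref{sob} and \eqref{decay}.

\subsection{Self-similar variables}
Let $u$ be a smooth solution of \eqref{eq1}, and let $T>0$, $L_0\geq1$ and $x_0\in\TT^d$ be parameters. We follow the particle path
\[
\dot x_*=-\chi B(u)(x_*,t),\qquad x_*(0)=x_0,
\]
and we set
\begin{equation}\label{ssv}
\begin{gathered}
\lambda=T-t=Te^{-s},\qquad L=L_0e^{\gamma s},\\
U(y,s)=\chi\lambda\,u\left(x_*(t)+\frac yL,t\right).
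\end{gathered}
\end{equation}
Then $U(s)\in X_{L(s)}$. With $D=\partial_s+1+\gamma y\cdot\nabla$ and $\nu=\lambda L^\alpha$, and since $1-r/\chi=1/p$, equation \eqref{eq1} becomes
\begin{equation}\label{eqU}
DU=b_L[U]\cdot\nabla U+\frac{U^2}p-UK_LU+r\lambda U-\nu\Lambda^\alpha U.
\end{equation}
The errors will be measured by $\omega(s)=\nu+L^{-d/q}$. Because $\alpha\gamma<1$,
\begin{equation}\label{omega}
\omega(s)\leq\omega(0)e^{-\delta_1s},\qquad\delta_1=\min\{1-\alpha\gamma,\gamma d/q\}>0.
\end{equation}
We write $U=Q_L+w$ and introduce the operator
\[
\cA_Lf=W_L\cdot\nabla f+\frac2pQ_Lf+b_L[f]\cdot\nabla Q_L.
\]

\begin{lem}\label{lem:w}
The perturbation satisfies
\begin{equation}\label{eqw}
Dw=\cA_Lw+g\cdot\nabla w-\nu\Lambda^\alpha w+F,
\end{equation}
where $g$ and $F$ are smooth and periodic, and $g(0,s)=0$. As long as $\|w\|\leq1$,
\begin{equation}\label{gF}
\|\nabla g\|\leq C(\|w\|+\omega),\qquad\|F\|\leq C(\|w\|^2+\omega).
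\end{equation}
\end{lem}

\begin{proof}
Let $h=b_L[Q_L]-W_L$ and $g=h+b_L[w]$, so that $b_L[U]=W_L+g$. Then \eqref{eqU} is equivalent to \eqref{eqw} with
\begin{align*}
F&=\frac{w^2}p-UK_LU+r\lambda U-\nu\Lambda^\alpha Q_L+h\cdot\nabla Q_L+F_0,\\
F_0&=W_L\cdot\nabla Q_L+\frac{Q_L^2}p-DQ_L.
\end{align*}
The field $h$ is periodic and curl-free, it vanishes at the origin, and
\[
\nabla\cdot h=-K_LQ_L-\nabla\zeta_L\cdot W.
\]
Since $q/2>\gamma d$, the derivatives $\nabla^jQ_L$, $j\geq0$, are bounded in $L^{q/2}$ and in $L^q$. So \eqref{KL}, \eqref{decay} and the Calder\'on-Zygmund inequality give
\[
\|\nabla h\|\leq C(L^{-d/q}+L^{d/q-1/\gamma})\leq CL^{-d/q}.
\]
With \eqref{CZ} this proves the bound for $g$, and with \eqref{tail} it bounds $h\cdot\nabla Q_L$.

The operator $\partial_s+\gamma y\cdot\nabla$ annihilates $\zeta_L$. So \eqref{profile} gives $DQ_L=\zeta_L(W\cdot\nabla Q+Q^2/p)$ on $\Omega_L$. Thus $F_0$ is supported in $\{L\leq|y|\leq2L\}$, where it is $O(L^{-2/\gamma})$ together with its derivatives. Hence $\|F_0\|\leq CL^{-d/q}$.

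Next, $\|U\|\leq C$, and \eqref{KL} gives $\|\nabla^jK_LU\|_\infty\leq CL^{-d/q}$ for $j\leq N$. So $\|UK_LU\|\leq CL^{-d/q}$. For the remaining terms we use \eqref{sob}, \eqref{Lam} and $\lambda\leq\nu$.
\end{proof}

\subsection{An energy estimate}
The formal limit of \eqref{eqw} is the equation $Df=\cA_\infty f$ on $\RR^d$, that is,
\begin{equation}\label{lin}
\partial_sf+V\cdot\nabla f=\left(\frac2pQ-1\right)f+b_\infty[f]\cdot\nabla Q,\qquad V=\gamma y-W.
\end{equation}
All derivatives of $V$ of positive order are bounded. So composition with the flow of $V$ is a strongly continuous group on $X$ and on $L^q$. The right-hand side of \eqref{lin} is a bounded operator on both spaces, by \eqref{CZ}, \eqref{morrey} and \eqref{tail}. Hence \eqref{lin} generates a strongly continuous semigroup $S(s)$ on $X$. By integration along the flow and Gronwall's lemma in $L^q$, any solution in the sense of distributions that is continuous in $(y,s)$ and belongs to $L^\infty(0,\tau;X)$ equals $S(s)f(0)$.

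For $1\leq R\leq L\leq\infty$ we define the seminorm
\[
|f|_R=\|f\|_{L^q(B_R)}+\|b_L[f]\|_{L^q(B_R)}\leq C_R\|f\|.
\]

\begin{lem}\label{lem:energy}
There are $R\geq1$ and $C_0$ with the following property. If $L_0\geq R$, then the solution of \eqref{eqw} satisfies
\begin{multline}\label{energy}
\|w(s)\|\leq e^{-s/4}\|w(0)\|\\
+\int_0^se^{-(s-\sigma)/4}\big(C_0|w|_R+C_0\|\nabla g\|\|w\|+\|F\|\big)\,d\sigma.
\end{multline}
The same inequality holds, with $g=0$ and $F=0$, for $w=S(s)f$ and any $f\in X$.
\end{lem}

\begin{proof}
\textbf{Part 1: lower order terms.} Let $Z=\nabla^Nw$. We define $E_0$ and $E_N$ by
\begin{align*}
\cA_Lw&=W_L\cdot\nabla w+E_0,\\
\nabla^N\cA_Lw&=W_L\cdot\nabla Z+\mathcal MZ+\frac2pQ_LZ+E_N.
\end{align*}
Here $\mathcal MZ$ is the sum of the $N$ tensors obtained by applying the symmetric matrix $\nabla W_L$ to one index of $Z$. By \eqref{WL},
\begin{equation}\label{top}
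Z\cdot\left(\mathcal MZ+\frac2pQ_LZ\right)\leq\left(\frac{Np}d+2\right)|Z|^2.
\end{equation}
The remainders $E_0,E_N$ consist of $b_L[w]\cdot\nabla Q_L$, its derivatives of order $N$, and derivatives of $w$ of order at most $N-1$ with coefficients $O(\jp y^{-1/\gamma})$. By \eqref{sob}, \eqref{CZ} and \eqref{tail}, their $L^q$ norms on $\Omega_L\setminus B_R$ are at most $CR^{-1/\gamma}\|w\|$. We fix $R$ so large that this contribution is at most $\|w\|/16$, and that the lower bound in \eqref{WL} is at least $-1/8$ for $L\geq R$.

On $B_R$ the remainders are bounded by
\[
C\|w\|_{W^{N-1,q}(B_R)}+C\|b_L[w]\|_{W^{N,q}(B_R)}.
\]
By \eqref{CZ}, $\|w\|$ controls one more derivative of both functions. Interpolating on $B_R$, we arrive at
\begin{equation}\label{lower}
\|E_0\|_q+\|E_N\|_q\leq\frac18\|w\|+C|w|_R.
\end{equation}

\textbf{Part 2: the case $L<\infty$.} For a smooth $2\pi L(s)$-periodic tensor $Y$, the substitution $y=Lx$ gives
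\[
\frac1q\frac d{ds}\|Y\|_q^q=\frac{\gamma d}q\|Y\|_q^q+\int_{\Omega_L}|Y|^{q-2}Y\cdot(\partial_s+\gamma y\cdot\nabla)Y.
\]
We apply this to $Y=w$ and $Y=Z$, using
\[
(\partial_s+\gamma y\cdot\nabla)\nabla^jw=-(1+j\gamma)\nabla^jw+\nabla^jDw.
\]
The diffusion can be dropped. Indeed, $e^{-t\Lambda^\alpha}$ is a convolution with a probability measure, so it contracts the $L^q$ norm of tensors, and $\int|Y|^{q-2}Y\cdot\Lambda^\alpha Y\geq0$. The transport by $W_L$ contributes
\[
-\frac1q\int(\nabla\cdot W_L)|Y|^q\leq\frac18\|Y\|_q^q.
\]
The transport by $g$ is integrated by parts in the same way. The commutator $[\nabla^N,g\cdot\nabla]w$ is a sum of products $\nabla^jg\,\nabla^{N+1-j}w$ with $1\leq j\leq N$. By \eqref{sob}, all the terms with $g$ are therefore bounded by $C\|\nabla g\|\|w\|^q$.

By \eqref{top} and \eqref{param}, the coefficient of $\|Z\|_q^q$ is at most
\[
\frac{\gamma d}q-1-N\gamma+\frac{Np}d+2+\frac18=\frac{\gamma d}q-\frac78\leq-\frac38.
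\]
The coefficient of $\|w\|_q^q$ has the same bound. With \eqref{lower} and H\"older's inequality we obtain
\[
\frac1q\frac d{ds}\|w\|^q\leq\|w\|^{q-1}\left(-\frac14\|w\|+C_0|w|_R+C_0\|\nabla g\|\|w\|+\|F\|\right),
\]
and \eqref{energy} follows.

\textbf{Part 3: the case $L=\infty$.} Both $Y=w$ and $Y=Z$ solve an equation $\partial_sY+V\cdot\nabla Y=H$, where $H$ is continuous in $s$ with values in $L^q$. Changing variables along the flow of $V$, we get
\[
\frac1q\frac d{ds}\|Y\|_q^q=\frac1q\int(\gamma d-\nabla\cdot W)|Y|^q+\int|Y|^{q-2}Y\cdot H.
\]
These are the terms that were estimated in Part 2.
\end{proof}

\subsection{The unstable directions}
For a bounded operator $\mathcal T$ on a Banach space, let $\mathfrak m(\mathcal T)$ be the infimum of the radii $\varrho$ such that finitely many balls of radius $\varrho$ cover the image of the unit ball. Nussbaum's theorem \cite{N} states that the spectrum of $\mathcal T$ in the region $|z|>\lim_n\mathfrak m(\mathcal T^n)^{1/n}$ consists of isolated eigenvalues of finite algebraic multiplicity. (A real operator is complexified first, which does not change the limit.) We apply it in the manner of Hennion \cite{H}.

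Suppose that $f_j\rightharpoonup0$ in $X$. Then $S(\sigma)f_j\rightharpoonup0$ for each $\sigma$, so $|S(\sigma)f_j|_R\to0$ by Rellich's theorem. Lemma \ref{lem:energy} and dominated convergence give
\[
\limsup_j\|S(n)f_j\|\leq e^{-n/4}\limsup_j\|f_j\|.
\]
Since $X$ is reflexive, it follows that the image of the unit ball under $S(n)$ contains no infinite set with mutual distances at least $5e^{-n/4}$. Hence $\mathfrak m(S(n))\leq5e^{-n/4}$, and Nussbaum's theorem applies to $S(1)$ in the region $|z|>e^{-1/4}$.

We can therefore fix $0<\delta<\min\{\delta_1,1/4\}$ such that $S(1)$ has no spectrum on the circle $|z|=e^{-\delta}$. Let $P$ be the spectral projection for the part of the spectrum outside this circle. It is real, it has finite rank, and it commutes with every $S(s)$. Let $E=PX$. For some $\delta'\in(\delta,1/4)$ we have
\[
\|S(s)(\mathrm{Id}-P)\|\leq Ce^{-\delta's},\qquad\lim_{n\to\infty}e^{-\delta n}\|(S(n)|_E)^{-1}\|=0.
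\]
As $C_c^\infty(\RR^d)$ is dense in $X$ and $\dim E<\infty$, there is a linear map
\[
\iota:E\to C_c^\infty(\RR^d),\qquad P\iota=\mathrm{Id}_E.
\]

If $\|f\|\leq1$ and $\|Pf\|\leq2\kappa$, the first of these estimates gives
\[
e^{-\tau/4}+C_0\int_0^\tau e^{-(\tau-s)/4}|S(s)f|_R\,ds\leq C_1e^{-\delta'\tau}+C_2(\tau)\kappa,
\]
where $C_1$ does not depend on $\tau$. We now fix first a large integer $\tau$, and then a small $\kappa>0$, so that the operator $A=e^{\delta\tau}S(\tau)|_E$ and the constants above satisfy
\begin{equation}\label{choice}
\|A^{-1}\|\leq\frac14,\qquad C_1e^{-\delta'\tau}+C_2(\tau)\kappa\leq\frac12e^{-\delta\tau},\qquad\kappa\|\iota\|\leq\frac14.
\end{equation}
For $w\in X_L$ we write $\Pi w=P(\zeta_Lw)$, where $\zeta_Lw$ is regarded as a compactly supported function on $\RR^d$. Note that $\|\zeta_Lw\|\leq C\|w\|$.

\subsection{One time step}
\begin{prop}\label{prop:step}
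There are $\eta_0>0$ and $C$ with the following property. Let $0<\eta\leq\eta_0$, and assume that a smooth datum $u_0\geq0$ and the parameters in \eqref{ssv} satisfy
\[
\omega(0)\leq\eta_0\eta,\qquad\|w(0)\|\leq\eta,\qquad\|\Pi w(0)\|\leq2\kappa\eta.
\]
Then the solution exists for $0\leq s\leq\tau$, it satisfies $\|w(s)\|\leq C\eta$ there, and
\begin{equation}\label{step}
\|w(\tau)\|\leq e^{-\delta\tau}\eta,\qquad\|\Pi w(\tau)-S(\tau)\Pi w(0)\|\leq\kappa e^{-\delta\tau}\eta.
\end{equation}
\end{prop}

\begin{proof}
For small $\eta_0$ we have $L_0\geq R$. As long as $\|w\|\leq1$, \eqref{energy} and \eqref{gF} give
\[
\|w(s)\|\leq\eta+C\int_0^s(\|w\|+\eta)\,d\sigma.
\]
By Gronwall's lemma and continuity, $\|w(s)\|\leq C\eta<1$ for all $s\leq\tau$ in the interval of existence, if $\eta_0$ is small. This bounds $\|u\|_\infty$. So, by Lemma \ref{lem:local}, the solution exists up to and including $s=\tau$.

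Suppose that no $\eta_0$ ensures \eqref{step}. Then there are solutions $w_j$ that violate \eqref{step} and satisfy the hypotheses with $\eta_j\to0$ and $\omega_j(0)/\eta_j\to0$. In particular $L_j(0)\to\infty$. The functions $f_j=w_j/\eta_j$ satisfy $\|f_j(s)\|\leq C$ on $[0,\tau]$, and
\[
Df_j-\cA_{L_j}f_j=g_j\cdot\nabla f_j-\nu_j\Lambda^\alpha f_j+F_j/\eta_j.
\]
By \eqref{gF}, \eqref{morrey}, \eqref{Lam} and \eqref{sob}, the right-hand side tends to zero locally uniformly on $\RR^d\times[0,\tau]$. Hence $\partial_sf_j$ and $\nabla f_j$ are locally bounded, uniformly in $j$. Along a subsequence, $f_j\to f$ locally uniformly on $\RR^d\times[0,\tau]$. The limit is continuous, it belongs to $L^\infty(0,\tau;X)$, and $\|f(0)\|\leq1$. For each $s$ we also have $\zeta_{L_j}f_j(s)\rightharpoonup f(s)$ in $X$.

Fix $s$. By \eqref{CZ} and \eqref{morrey}, the fields $b_{L_j}[f_j(s)]$ are precompact for locally uniform convergence. Any limit is curl-free, vanishes at the origin and has its gradient in $L^q(\RR^d)$. Its divergence is $f(s)$, because $K_{L_j}f_j\to0$ uniformly by \eqref{KL}. So the limit is $b_\infty[f(s)]$. It follows that $|f_j(s)|_R\to|f(s)|_R$, and that $f$ solves \eqref{lin} in the sense of distributions. Therefore $f(s)=S(s)f(0)$.

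Since $P$ has finite rank, weak convergence gives
\[
\Pi f_j(s)\to Pf(s)=S(s)Pf(0).
\]
Thus $\|Pf(0)\|\leq2\kappa$, and the second inequality in \eqref{step} holds for large $j$. Finally, we divide \eqref{energy} by $\eta_j$ and use \eqref{gF}, dominated convergence and \eqref{choice}:
\[
\limsup_j\|f_j(\tau)\|\leq e^{-\tau/4}+C_0\int_0^\tau e^{-(\tau-s)/4}|S(s)f(0)|_R\,ds\leq\frac12e^{-\delta\tau}.
\]
So the first inequality in \eqref{step} also holds for large $j$. This is a contradiction.
\end{proof}

\subsection{A family of initial data}
Choose $\rho_0\geq1$ such that all functions in $\iota(E)$ are supported in $B_{\rho_0}$. Fix $\eta\in(0,\eta_0]$ so small that
\begin{equation}\label{positive}
\|\iota e\|_\infty\leq\inf_{B_{\rho_0}}Q\qquad\text{whenever }\|e\|\leq2\kappa\eta.
\end{equation}
Take any $x_0\in\TT^d$. For $\rho\geq\rho_0$ and $L_0\geq2\rho$, let
\[
T=\frac12\eta_0\eta L_0^{-\alpha},\qquad w^\sharp(y)=\chi T\psi\left(x_0+\frac y{L_0}\right)+(\zeta_\rho-\zeta_{L_0})Q(y),\quad y\in\Omega_{L_0}.
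\]
By \eqref{decay},
\[
\|w^\sharp\|\leq C\rho^{d/q-1/\gamma}+C(\psi)L_0^{d/q-\alpha},
\]
and both exponents are negative by \eqref{param}. So we can fix $\rho$ such that, for all large $L_0$,
\[
\|w^\sharp\|\leq\frac\eta2,\qquad\|\Pi w^\sharp\|\leq\kappa\eta,\qquad\omega(0)\leq\eta_0\eta.
\]

Let $\mathbb B$ be the closed unit ball of $E$. For $z\in\mathbb B$ we define
\[
\Theta_z=\zeta_\rho Q+\iota(\kappa\eta z-\Pi w^\sharp),\qquad u_0^z(x)=\psi(x)+\frac1{\chi T}\Theta_z(L_0(x-x_0)),
\]
where the last term is extended periodically. The function $\Theta_z$ is smooth and supported in $B_{2\rho}$, and $0\leq\Theta_z\leq2p$ by \eqref{positive}. Hence $u_0^z\geq\psi$ and
\[
\|u_0^z-\psi\|_m\leq C(\rho,\eta,\eta_0)L_0^{\alpha-d/m}.
\]
Since $m<d/\alpha$, we can fix $L_0$ so large that this norm and $T$ are both less than $\epsilon$. The corresponding perturbation is $w(0)=w^\sharp+\iota(\kappa\eta z-\Pi w^\sharp)$. By \eqref{choice} and $P\iota=\mathrm{Id}_E$, it satisfies
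\[
\|w(0)\|\leq\eta,\qquad\Pi w(0)=\kappa\eta z.
\]

\subsection{Selection of the datum}
Let $\eta_n=\eta e^{-\delta n\tau}$. As long as the solution with datum $u_0^z$ exists, we put
\[
z_n=z_n(z)=\frac{\Pi w(n\tau)}{\kappa\eta_n}\in E,\qquad\text{so that }z_0=z.
\]
Shifting $s$ by $n\tau$ only changes the parameters in \eqref{ssv}, and $\omega(n\tau)\leq\eta_0\eta_n$ by \eqref{omega}. So Proposition \ref{prop:step} can be iterated. If $\|z_j\|<2$ for $0\leq j\leq n$, then the solution exists up to $s=(n+1)\tau$, we have $\|w((n+1)\tau)\|\leq\eta_{n+1}$, and
\begin{equation}\label{rec}
z_{n+1}=Az_n+e_n,\qquad\|e_n\|\leq1.
\end{equation}
Let $\mathcal U_n$ be the set of $z\in\mathbb B$ for which $\|z_j\|<2$ for $0\leq j\leq n$. By Lemma \ref{lem:local} and induction, $\mathcal U_n$ is relatively open in $\mathbb B$, and $z_{n+1}$ and $e_n$ are continuous on it.

Take a continuous $\vartheta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[3/2,\infty)$. Define
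\[
\tilde e_n=\vartheta\Big(\max_{j\leq n}\|z_j\|\Big)e_n\quad\text{on }\mathcal U_n,\qquad\tilde e_n=0\quad\text{on }\mathbb B\setminus\mathcal U_n.
\]
This function is continuous on $\mathbb B$. Indeed, if $z\notin\mathcal U_n$, let $j\geq1$ be the first index with $\|z_j\|\geq2$. Then $z\in\mathcal U_{j-1}$, so $\|z_j\|>3/2$ near $z$, and $\tilde e_n$ vanishes near $z$. By \eqref{choice}, the map
\[
z\mapsto-\sum_{j\geq0}A^{-j-1}\tilde e_j(z)
\]
is continuous and takes values of norm at most $1/3$. By Brouwer's theorem, it has a fixed point $z\in\mathbb B$.

For this $z$ we claim that, for every $n$,
\[
z_n=-\sum_{j\geq n}A^{n-j-1}\tilde e_j,\qquad\text{and so}\qquad\|z_n\|\leq\frac13.
\]
For $n=0$ this is the fixed point property. If it holds up to $n$, then $z\in\mathcal U_n$ and $\tilde e_n=e_n$, so \eqref{rec} gives it for $n+1$.

Consequently the solution with datum $u_0^z$ exists for all $s\geq0$, that is, for all $t<T$. By Proposition \ref{prop:step} and \eqref{sob},
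\[
\|w(s)\|_\infty\leq C\|w(s)\|\leq Ce^{-\delta s}.
\]
Since $|Q-Q_L|\leq CL^{-1/\gamma}\leq Ce^{-s}$ on $\Omega_L$, this is \eqref{asymp} with $c=L_0T^\gamma$. In particular, $\chi(T-t)\|u(t)\|_\infty\to Q(0)=p$, and so $T_{max}=T$. \qed

\appendix
\section{Inequalities for the fractional laplacian}
The first lemma is a form of the Stroock-Varopoulos inequality.

\begin{lem}\label{lem:SV}
Let $\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$ and $\Psi\in C([0,\infty))\cap C^1((0,\infty))$ satisfy $(\Psi')^2\leq\Phi''$. Then, for $0\leq u\in H^\ell(\TT^d)$,
\[
\|\Lambda^{\alpha/2}\Psi(u)\|_2^2\leq\int_{\TT^d}\Phi'(u)\Lambda^\alpha u\,dx.
\]
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality,
\[
(\Psi(a)-\Psi(b))^2\leq(\Phi'(a)-\Phi'(b))(a-b).
\]
We take $a=u(x)$ and $b=u(y)$, and integrate against the kernel of $e^{-t\Lambda^\alpha}$, which is a symmetric probability density. This gives
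\[
\int\Psi(u)\,\frac{1-e^{-t\Lambda^\alpha}}t\,\Psi(u)\,dx\leq\int\Phi'(u)\,\frac{1-e^{-t\Lambda^\alpha}}t\,u\,dx.
\]
Now let $t\to0$, using monotone convergence in Fourier variables on the left.
\end{proof}

\begin{lem}\label{lem:GN}
Let $n>\max\{1,d/\alpha\}$ and $\theta=d/(\alpha n)$. Then
\[
\|z\|_{2n/(n-1)}\leq C\|z\|_2^{1-\theta}\|z\|_{H^{\alpha/2}}^\theta.
\]
\end{lem}

\begin{proof}
The space $H^{d/(2n)}(\TT^d)$ embeds in $L^{2n/(n-1)}$, and $d/(2n)=\theta\alpha/2$. It remains to interpolate between $L^2$ and $H^{\alpha/2}$.
\end{proof}

\section{The self-similar profile}
In \cite{LWZ} the three-dimensional profile is found by a phase plane analysis. Formula \eqref{defQ} comes from solving the inviscid equation along particle paths, and it can be checked directly.

\begin{lem}\label{lem:profile}
The function $Q$ in \eqref{defQ} is smooth, positive and radially decreasing, with $Q(0)=p$. Let
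\[
\bar Q(y)=d\int_0^1Q(ty)t^{d-1}dt,\qquad W(y)=\frac{\bar Q(y)}d\,y.
\]
Then \eqref{profile} and \eqref{decay} hold.
\end{lem}

\begin{proof}
Let $\rho=|y|$. By \eqref{defQ},
\[
\rho(a)=a\left(d\int_0^1(1+a^{2k}t^{2k})^pt^{d-1}dt\right)^{1/d},
\]
which is an odd smooth diffeomorphism of $\RR$. Thus $Q$ is a smooth even function of $\rho$, and hence a smooth function of $y$. It is clearly positive and decreasing in $\rho$, so $Q\leq\bar Q\leq p$. Since $\rho\partial_\rho\bar Q=d(Q-\bar Q)$, we have
\[
\nabla W=\frac{\bar Q}d\,\mathrm{Id}+(Q-\bar Q)\frac{y\otimes y}{|y|^2}.
\]
This gives $\nabla\cdot W=Q$ and $\nabla W\leq\frac pd\,\mathrm{Id}$.

From $\rho^{d-1}\rho'(a)=(1+a^{2k})^pa^{d-1}$ we get
\[
\frac{\bar Q\rho^d}d=p\int_0^a(1+z^{2k})^{p-1}z^{d-1}dz.
\]
It follows that
\[
\left(\gamma-\frac{\bar Q}d\right)\rho^d=\frac1{2k}a^d(1+a^{2k})^p.
\]
Indeed, both sides vanish at $a=0$, and both have the derivative
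\[
a^{d-1}(1+a^{2k})^{p-1}\left(\frac d{2k}(1+a^{2k})+pa^{2k}\right).
\]
This identity says that $(\gamma-\bar Q/d)\rho=a\rho'(a)/(2k)$. Therefore
\[
\left(\gamma-\frac{\bar Q}d\right)\rho\partial_\rho Q=\frac a{2k}\partial_aQ=-\frac{pa^{2k}}{(1+a^{2k})^2}=-Q+\frac{Q^2}p,
\]
which is the equation in \eqref{profile}.

As $a\to\infty$, $\rho$ is comparable to $a^{2k\gamma}$. So $Q\leq C\jp y^{-1/\gamma}$. The same bound holds for $\bar Q$, because $1/\gamma<d$. Finally, the pair $(Q,\bar Q)$ solves the autonomous system
\[
\rho\partial_\rho Q=-\frac{Q(1-Q/p)}{\gamma-\bar Q/d},\qquad\rho\partial_\rho\bar Q=d(Q-\bar Q).
\]
Its right-hand side is smooth on $[0,p]^2$, where $\gamma-\bar Q/d\geq1/(2k)$, and it vanishes at the origin. By induction, $(\rho\partial_\rho)^jQ$ and $(\rho\partial_\rho)^j\bar Q$ are smooth functions of $(Q,\bar Q)$ that vanish at the origin. Hence they are $O(\jp y^{-1/\gamma})$, and \eqref{decay} follows.
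\end{proof}

\end{document}
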